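\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{Simple Approximation Schemes for MNL-Driven Product Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the market share ranking problem of \citet{DGMM22}, in which customers scan a ranked list of products, stop according to their reservation prices, and choose among the products they have seen by the Multinomial Logit (MNL) model. \citet{SS25} gave a polynomial-time approximation scheme for this problem that examines $n^{O(\eps^{-6}\log(1/\eps))}$ rankings.

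We give a short, self-contained proof of their theorem and lower the exponent to $O(1/\eps^2)$. The proof applies one lemma twice: any set of products, each of weight at most $d$, can be put in decreasing order of weight so that no customer loses more than $2d$ from the weight of her consideration set. It uses no rounding, weight classes, or dynamic programming. As a separate consequence of the same lemma, we obtain an efficient polynomial-time approximation scheme, whose existence Segev and Steinberg left open.
\end{abstract}

\section{Introduction}

The order in which an online platform lists its products determines which of them its customers get to see. Product ranking problems capture this effect in two stages: a customer first browses part of the list, and then chooses among the products she has encountered.

\paragraph{Ranking under sequential search.}
In the model of \citet{DGMM22}, a customer stops browsing once the products seen so far are attractive enough, and her standard drops as she moves down the list. The platform therefore faces a trade-off. Showing attractive products first serves impatient customers, but it may end the search of others who would have gone on to see more. This paper shows that, up to a factor of $1-\eps$, the trade-off concerns only $O(1/\eps^2)$ products. All other products can be placed by sorting.

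\subsection{Formal model description}

\paragraph{Products and assignments.}
There are $n$ products, numbered so that their preference weights satisfy $w_{\max}=w_1\ge\dots\ge w_n>0$. A set $S$ of products has weight $w(S)=\sum_{i\in S}w_i$. Its \emph{sorted order} is by increasing index, so that heavier products come first. An \emph{assignment} is a bijection $\A:[n]\to[n]$, where $\A(p)$ is the product in position $p$. Its prefixes are the sets $\A[1,p]=\{\A(1),\dots,\A(p)\}$, with $\A[1,0]=\emptyset$.

\paragraph{Customers and consideration sets.}
There are $K$ customer segments, called customers for short, whose proportions $\theta_1,\dots,\theta_K$ sum to $1$. Customer $k$ has reservation prices $r^k_1\ge\dots\ge r^k_n$, and we set $r^k_0=\infty$. Her stopping point $s_k^{\A}$ is the first position $p$ with $w(\A[1,p])\ge r^k_p$, or $n$ if there is none. Her consideration set is $C_k^{\A}=\A[1,s_k^{\A}]$. Since prefix weights rise and reservation prices never do, for every $0\le p<n$ we have
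\begin{equation}\label{eq:reach}
s_k^{\A}>p \quad\Longleftrightarrow\quad w(\A[1,p])<r^k_p .
\end{equation}

\paragraph{Objective function.}
Let $f(x)=x/(1+x)$, which is increasing and $1$-Lipschitz on $[0,\infty)$. Customer $k$ makes a purchase with probability $M_k(\A)=f(w(C_k^{\A}))$. The \emph{market share ranking problem} is to maximize
\[
M(\A)=\sum_{k\in[K]}\theta_k\, M_k(\A)
\]
over all assignments. We write $\opt$ for the maximum. Running times count arithmetic operations.

\subsection{Existing results and open questions}

\paragraph{Hardness and early guarantees.}
\citet{DGMM22} proved that the problem is NP-hard and that the sorted order is a $\frac12$-approximation. They also gave a dynamic program that finds a $(1-\eps)$-approximation in time $K^2 n^{O(\frac1\eps\log(w_{\max}/w_{\min}))}$, which is polynomial when the weights are within a constant factor of each other. \citet{SS25} later proved strong NP-hardness.

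\paragraph{Approximation scheme.}
The main theorem of \citet{SS25} is a polynomial-time approximation scheme (PTAS) for all instances, with running time $n^{O(\eps^{-6}\log(1/\eps))}$. This bound suppresses the factor of $K$ needed to evaluate an assignment. Theirs is the only earlier proof we know of.

That proof first reduces to instances whose weight ratio is polynomially bounded. It then groups the products into $O(\frac1\eps\log\frac n\eps)$ weight classes, cuts a near-optimal assignment into blocks, and guesses how much each class contributes to each block. The guesses are turned into a partition of the products with four structural properties, and the partition into an assignment, which is analyzed separately for three types of customers. Their concluding section asks:
\begin{quote}
\emph{Is there an efficient PTAS (EPTAS), that is, one whose running time is a function of $\eps$ times a fixed polynomial in the input size?}
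\end{quote}

\subsection{Main contributions}

\paragraph{Main result: A short proof of the PTAS.}
Section~\ref{sec:ptas} proves the theorem of Segev and Steinberg from first principles, with a smaller exponent.

\begin{theorem}\label{thm:ptas}
For every $\eps\in(0,1)$, an assignment $\A$ with $M(\A)\ge(1-\eps)\cdot\opt$ can be computed in time $K\cdot n^{O(1/\eps^2)}$.
\end{theorem}

The new ingredient is Lemma~\ref{lem:sort}. It implies that light products can be used in one fixed order, heaviest first, however widely their weights vary. There is then no need to guess which light products go where, and this removes the weight-ratio reduction, the classes, the blocks, and the partitions.

\paragraph{Extension: An efficient approximation scheme.}
Section~\ref{sec:eptas} combines the same lemma with standard tools to answer the question above. That section is not needed for Theorem~\ref{thm:ptas}.

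\begin{theorem}\label{thm:eptas}
For every $\eps\in(0,\frac12)$, an assignment $\A$ with $M(\A)\ge(1-\eps)\cdot\opt$ can be computed in time $O(n\log n)+2^{O(\frac1\eps\log^2\frac1\eps)}\cdot nK$.
\end{theorem}

\subsection{Related work}

\paragraph{Market share ranking.}
We use no earlier result as a black box, but we do borrow ideas. From \citet{SS25} we take the bound $\opt\ge f(w_{\max})$, the split into heavy and light products, and the sorting of all products beyond a cumulative weight threshold. Their analysis also contains the observation that a customer who gets past some prefix gets past any prefix that is both shorter and lighter. In Section~\ref{sec:eptas}, the use of each geometric weight class from lightest to heaviest, and dynamic programming over such classes, are due to \citet{DGMM22}.

\paragraph{Packing and scheduling.}
Enumerating the decisions for a few large items and handling the rest by a fixed rule is a classical design. Examples include \citet{Sahni75} for knapsack and \citet{HS92} for single-machine scheduling; see also \citet[Ch.~3]{LS20}. Merging small items into batches, as we do in Section~\ref{sec:eptas}, is also standard; see the tutorial of \citet{SW}.

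\section{Polynomial-Time Approximation Scheme}\label{sec:ptas}

This section proves Theorem~\ref{thm:ptas}. Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:analysis} derives its guarantee from the sorting lemma and one corollary of it. These two statements are proved in Sections~\ref{sec:proof-sort} and~\ref{sec:proof-tail}.

\subsection{Algorithmic outline}\label{sec:alg}

By decreasing $\eps$, we may assume that $1/\eps$ is an integer and is at least $8$. Let $\mu=f(w_{\max})$. Every customer sees the first position, so placing product $1$ there shows that
\begin{equation}\label{eq:lb}
\opt\ge\mu .
\end{equation}

\paragraph{Canonical assignments.}
A product is \emph{light} if its weight is at most $\eps\mu$, and \emph{heavy} otherwise. The \emph{head} of an assignment is its shortest prefix of weight at least $\mu/\eps$, or the whole list if there is no such prefix. An assignment is \emph{canonical} if:
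\begin{enumerate}
\item the light products in its head, read in order, form a prefix of the sorted list of all light products; and
\item the products after its head appear in sorted order.
\end{enumerate}
The algorithm evaluates every canonical assignment and returns the best one.

\paragraph{Running time.}
Without its last product, the head weighs less than $\mu/\eps$ and so holds fewer than $1/\eps^2$ heavy products. The whole head therefore holds at most $1/\eps^2$ of them. A canonical assignment is determined by the length of its head and by the identities and positions of these heavy products. There are at most $n(n^2+1)^{1/\eps^2}=n^{O(1/\eps^2)}$ such choices. Each can be completed, checked, and evaluated in $O(nK)$ time.

\subsection{Analysis}\label{sec:analysis}

We must show that some canonical assignment is near-optimal. The next lemma says that the cost of sorting a set of products depends only on its largest weight, and not on its size or total weight. The sorted products need not occupy their original positions.

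\begin{lemma}[Sorting]\label{lem:sort}
Let $\A$ be an assignment, let $d>0$, and let $S$ be a set of products, each of weight at most $d$. There is an assignment $\B$ such that:
\begin{enumerate}
\item[(a)] the products of $S$ appear in sorted order, and the other products keep their relative order;
\item[(b)] $\B$ agrees with $\A$ on all positions before the first one where $\A$ places a product of $S$;
\item[(c)] $w(C_k^{\B})\ge w(C_k^{\A})-2d$ for every customer $k$.
\end{enumerate}
\end{lemma}

For a customer who has already collected weight $\mu/\eps$, even a loss of $2w_{\max}$ hardly matters. Taking $d=w_{\max}$ thus gives the following corollary.

\begin{lemma}\label{lem:tail}
Let $P$ be a prefix of $\A$ with $w(P)\ge\mu/\eps$ or $P=[n]$. Let $\B$ be obtained from $\A$ by putting the products after $P$ in sorted order. Then $M(\B)\ge(1-2\eps)\cdot M(\A)$.
\end{lemma}

\paragraph{Putting everything together.}
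Apply Lemma~\ref{lem:sort} to an optimal assignment, with $S$ the set of light products and $d=\eps\mu$. The resulting assignment lists the light products in sorted order. Since $f$ is increasing and $1$-Lipschitz, its market share is at least $\opt-2\eps\mu$, which is at least $(1-2\eps)\cdot\opt$ by~\eqref{eq:lb}.

Now sort the products after its head. This gives a canonical assignment, whose market share by Lemma~\ref{lem:tail} is at least
\[
(1-2\eps)^2\cdot\opt\ \ge\ (1-4\eps)\cdot\opt .
\]
Running the algorithm with $\eps/4$ in place of $\eps$ proves Theorem~\ref{thm:ptas}.

\subsection{Proof of Lemma~\ref{lem:sort}}\label{sec:proof-sort}

We replace each prefix of $\A$ by a set that is no larger, no heavier, and lighter by at most $d$. These sets will be nested, so that they can all be prefixes of one assignment $\B$.

\paragraph{Replacing the prefixes.}
For $0\le p\le n$, let $X_p=S\cap\A[1,p]$. Let $Y_p$ be the longest prefix, possibly empty, of the sorted list of $S$ that satisfies
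\[
|Y_p|\le|X_p| \qquad\text{and}\qquad w(Y_p)\le w(X_p).
\]
We claim that $w(Y_p)\ge w(X_p)-d$. This is clear if $Y_p=S$. Otherwise, the next longer prefix $Y^+$ has either more weight or more products than $X_p$. Since $Y^+$ consists of the heaviest products of $S$, in both cases $w(Y^+)\ge w(X_p)$. Hence $w(Y_p)\ge w(Y^+)-d\ge w(X_p)-d$.

It follows that the set $T_p=(\A[1,p]\setminus S)\cup Y_p$ satisfies
\begin{equation}\label{eq:T}
|T_p|\le p \qquad\text{and}\qquad w(\A[1,p])-d\ \le\ w(T_p)\ \le\ w(\A[1,p]).
\end{equation}

\paragraph{Constructing $\B$.}
As $p$ grows, the two constraints on $Y_p$ only loosen. Hence $\emptyset=T_0\subseteq T_1\subseteq\dots\subseteq T_n=[n]$. Let $\B$ list the sets $T_1\setminus T_0,\dots,T_n\setminus T_{n-1}$ one after another, each in sorted order, so that every $T_p$ is a prefix of $\B$. When $\A(p)\notin S$, we have $X_p=X_{p-1}$ and thus $Y_p=Y_{p-1}$. Therefore
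\begin{equation}\label{eq:step}
T_p\setminus T_{p-1}=
\begin{cases}
\{\A(p)\} & \text{if }\A(p)\notin S,\\
Y_p\setminus Y_{p-1} & \text{if }\A(p)\in S,
\end{cases}
\end{equation}
which gives (a) and (b).

\paragraph{Comparing consideration sets.}
Fix a customer $k$, and let $s=s_k^{\A}$ and $q=|T_{s-1}|\le s-1$. By~\eqref{eq:T}, by~\eqref{eq:reach}, and by the monotonicity of reservation prices, in that order,
\[
w(\B[1,q])\ =\ w(T_{s-1})\ \le\ w(\A[1,s-1])\ <\ r^k_{s-1}\ \le\ r^k_q .
\]
By~\eqref{eq:reach} again, $C_k^{\B}$ contains $T_{s-1}$ and the product that follows it in $\B$. There are two cases.
\begin{itemize}
\item If $\A(s)\notin S$, that product is $\A(s)$ by~\eqref{eq:step}. Hence $w(C_k^{\B})\ge w(T_s)\ge w(C_k^{\A})-d$.
\item If $\A(s)\in S$, then $w_{\A(s)}\le d$. Hence $w(C_k^{\B})\ge w(T_{s-1})\ge w(\A[1,s-1])-d\ge w(C_k^{\A})-2d$.
\end{itemize}
This proves (c). \qed

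\subsection{Proof of Lemma~\ref{lem:tail}}\label{sec:proof-tail}

Apply Lemma~\ref{lem:sort} with $S=[n]\setminus P$ and $d=w_{\max}$. By (a) and (b), the assignment it produces is exactly $\B$.

A customer who stops within $P$ under $\A$ has the same consideration set under $\B$. Any other customer $k$ sees all of $P$ under $\B$, so $x=w(C_k^{\B})\ge\mu/\eps$. By (c), and since $\mu=w_{\max}/(1+w_{\max})$,
\[
\frac{M_k(\A)}{M_k(\B)}\ \le\ \frac{f(x+2w_{\max})}{f(x)}\ =\ 1+\frac{2w_{\max}}{x\,(1+x+2w_{\max})}\ \le\ 1+\frac{2\mu}{x}\ \le\ 1+2\eps .
\]
Thus $M_k(\B)\ge(1-2\eps)\cdot M_k(\A)$ for every customer $k$. \qed

\section{Efficient Polynomial-Time Approximation Scheme}\label{sec:eptas}

This section proves Theorem~\ref{thm:eptas}. The algorithm above has up to $n$ options for the identity of each heavy product in the head, and up to $n$ for its position. Section~\ref{sec:eptas-alg} uses weight classes and batches to make the number of options depend on $\eps$ alone, and Section~\ref{sec:proof-queue} bounds the resulting loss. We keep the notation and conventions of Section~\ref{sec:alg}.

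\subsection{Algorithmic outline}\label{sec:eptas-alg}

If $w_{\max}>1/\eps$, the sorted order has market share at least $\mu\ge1-\eps\ge(1-\eps)\cdot\opt$, as \citet{SS25} noted. We therefore assume that $w_{\max}\le1/\eps$, so that $w_{\max}/(\eps\mu)=(1+w_{\max})/\eps\le2/\eps^2$.

\paragraph{Queues.}
Let $Q=\lceil\log_{1+\eps}(2/\eps^2)\rceil=O(\frac1\eps\log\frac1\eps)$. We distribute the products among $Q+1$ queues.
\begin{itemize}
\item For $j\in[Q]$, queue $j$ holds the heavy products with weight in $\big((1+\eps)^{j-1}\eps\mu,\ (1+\eps)^{j}\eps\mu\big]$, lightest first.
\item Queue $0$ holds the sorted list of light products, cut into consecutive \emph{batches}. A batch is closed as soon as its weight reaches $\eps\mu$. Every batch thus weighs at most $2\eps\mu$, and all but the last weigh at least $\eps\mu$.
\end{itemize}
A \emph{move} takes the first remaining element of some queue, either a heavy product or a whole batch, and appends it to the ranking. A \emph{queue assignment} is built by making moves until the weight placed is at least $\mu/\eps$ or all products are placed, and then appending the remaining products in sorted order.

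\begin{lemma}\label{lem:queue}
Some queue assignment has market share at least $(1-7\eps)\cdot\opt$.
\end{lemma}

\paragraph{Computing the best queue assignment.}
A \emph{state} records how many elements have been taken from each queue, and so determines the set of products placed so far. Every move adds weight at least $\eps\mu$, except possibly the one that takes the last batch. Hence at most $1/\eps^2+1$ moves are made, and the number of reachable states is at most
\[
(1/\eps^2+2)^{Q+1}=2^{O(\frac1\eps\log^2\frac1\eps)} .
\]
Write $W_p=w(\A[1,p])$. Telescoping each $M_k(\A)$ and using~\eqref{eq:reach} gives
\[
M(\A)=\sum_{p=0}^{n-1}\big(f(W_{p+1})-f(W_p)\big)\sum_{k\,:\,W_p<r^k_p}\theta_k .
\]
The term with index $p$ depends only on the set $\A[1,p]$ and the product $\A(p+1)$. So the contribution of a move, or of the final sorted completion, is determined by the state in which it is made, and can be computed in $O(nK)$ time.

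The best queue assignment is therefore a longest path in an acyclic graph. Its vertices are the reachable states and a sink, and its arcs are the moves and the final completions, at most $Q+1$ per state. Including the initial sorting, this path can be found in time $O(n\log n)+2^{O(\frac1\eps\log^2\frac1\eps)}\cdot nK$. Theorem~\ref{thm:eptas} now follows from Lemma~\ref{lem:queue}, with $\eps/7$ in place of $\eps$.

\subsection{Proof of Lemma~\ref{lem:queue}}\label{sec:proof-queue}

We modify an optimal assignment $\A^*$ in three steps.

\paragraph{Step 1: Ordering the heavy products.}
For each $j\in[Q]$, rearrange the products of queue $j$ into their queue order, within the positions that they occupy in $\A^*$. Call the result $\A_1$. Each prefix has as many products from queue $j$ as before, and they are now the lightest ones. Hence, for every $p$,
\[
(1-\eps)\cdot w(\A^*[1,p])\ \le\ w(\A_1[1,p])\ \le\ w(\A^*[1,p]).
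\]
By the right inequality and~\eqref{eq:reach}, no customer stops earlier. By the left inequality and the bound $f((1-\eps)x)\ge(1-\eps)f(x)$, it follows that $M(\A_1)\ge(1-\eps)\cdot\opt$.

\paragraph{Step 2: Ordering the batches.}
Apply the construction of Section~\ref{sec:proof-sort} to $\A_1$, with $S$ the set of light products and $d=2\eps\mu$, but allow only prefixes made of whole batches as $Y_p$ and $Y^+$. That proof uses three facts about the allowed prefixes: they include $\emptyset$ and $S$, each consists of the heaviest products of $S$, and consecutive ones differ in weight by at most $d$. All three still hold, so the resulting assignment $\A_2$ satisfies (a)--(c).

Each set $Y_p\setminus Y_{p-1}$ is now a union of batches, so by~\eqref{eq:step} every batch occupies consecutive positions. Together with (a), this shows that all of $\A_2$ is a sequence of moves. By (c) and~\eqref{eq:lb},
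\[
M(\A_2)\ \ge\ M(\A_1)-4\eps\mu\ \ge\ (1-5\eps)\cdot\opt .
\]

\paragraph{Step 3: Sorting the remainder.}
Follow the moves of $\A_2$ until the weight placed is at least $\mu/\eps$ or all products are placed, and sort the remaining products. The result is a queue assignment. By Lemma~\ref{lem:tail}, its market share is at least $(1-2\eps)(1-5\eps)\cdot\opt\ge(1-7\eps)\cdot\opt$. \qed

\section{Concluding Remarks}

We close with two questions that our arguments leave open.

\paragraph{Better dependence on $\eps$?}
The running time in Theorem~\ref{thm:eptas} is nearly linear in the input size, and exponential in $\frac1\eps\log^2\frac1\eps$. We do not know whether the logarithmic factors in this exponent can be removed.

\paragraph{Products with prices?}
\citet{SS25} also ask about maximizing expected revenue when products have different selling prices. Lemma~\ref{lem:sort} bounds the weight of each consideration set from below, but it may change which products of $S$ that set contains. It therefore gives no direct guarantee on revenue.

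\end{document}
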